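\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vz}{\mathbf z}
\newcommand{\vU}{\mathbf U}
\newcommand{\tvr}{\tilde\varrho}
\newcommand{\tvt}{\tilde\vartheta}
\newcommand{\tvu}{\tilde{\mathbf u}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb R}
\newcommand{\bS}{\mathbb S}
\newcommand{\bA}{\mathbb A}
\newcommand{\bI}{\mathbb I}
\newcommand{\bF}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
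\newcommand{\step}[1]{\medskip\noindent{\bf Step #1:}}

\title{Weak-strong uniqueness for the Navier-Stokes-Fourier system\\ with discontinuous density and vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove weak-strong uniqueness for the full Navier-Stokes-Fourier system when the density of the strong solution is merely bounded. This density may be discontinuous and may vanish, and the velocity need not be Lipschitz. In a $C^2$ domain it is enough that the velocity and the (positive) temperature of the strong solution belong to $L^4(0,T;W^{1,6})\cap W^{1,2}(0,T;L^5)$. In a Lipschitz domain we also assume that their gradients are exponentially integrable. The weak solution is an arbitrary finite energy solution satisfying the entropy inequality. As an application, weak solutions are unique for a short time for compatible data with a piecewise H\"older density, vacuum included.
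\end{abstract}

\section{Introduction}

Viscous fluids admit global weak solutions for data of any size. This was shown by Leray \cite{Ler} for incompressible flows, by Lions \cite{Lio} for barotropic ones, and by Feireisl and Novotn\'y \cite{FNb} for a class of heat conducting gases. The usual substitute for their uniqueness, going back to Prodi \cite{Pro} and Serrin \cite{Ser}, is \emph{weak-strong uniqueness}: no weak solution can separate from a sufficiently regular one. The less regularity is required, the stronger the statement. In a compressible fluid the delicate quantity is the density, as the equations do not smooth out its jumps.

We consider the density $\vr$, the velocity $\vu$ and the absolute temperature $\vt$ of a fluid in a bounded domain $\Omega\subset\R^3$, governed by the \emph{Navier-Stokes-Fourier system}
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\qquad
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p(\vr,\vt)=\Div\bS,\label{i1}\\
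\partial_t(\vr s)+\Div(\vr s\vu)-\Div\frac{\kappa(\vt)\nabla\vt}{\vt}
=\frac1\vt\Big(\bS:\nabla\vu+\frac{\kappa(\vt)|\nabla\vt|^2}{\vt}\Big),\label{i2}\\
\bS=\bA(\vt)\nabla\vu:=\mu(\vt)\Big(\nabla\vu+\nabla^t\vu-\tfrac23\Div\vu\,\bI\Big)+\eta(\vt)\Div\vu\,\bI,\label{i3}\\
\vu|_{\partial\Omega}=0,\qquad \nabla\vt\cdot\mathbf n|_{\partial\Omega}=0.\label{i4}
\end{gather}
The pressure $p$, the internal energy $e$ and the entropy $s$ obey Gibbs' relation $\vt Ds=De+pD(1/\vr)$. For weak solutions, \eqref{i2} is relaxed to an inequality and complemented by the balance of total energy.

Feireisl and Novotn\'y \cite{FN} proved weak-strong uniqueness for this system when the strong solution is classical, with a $C^1$ density bounded away from zero. Their theorem has been extended to unbounded domains \cite{JJN}, to strong solutions in higher order Sobolev spaces \cite{FNS}, to measure-valued solutions \cite{BFN,Cha}, and to open systems \cite{FNo,CF}. In all versions known to us, the density of the strong solution is positive and has at least one derivative. This is inherent in the relative entropy method. The chemical potential of the strong solution serves as a test function, so it has to be differentiated, and it behaves like $\log\vr$ near vacuum.

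More is known for the barotropic system, for which weak-strong uniqueness was proved in \cite{FJN} and extended to certain solutions with vacuum in \cite{FNv}. Uniqueness with discontinuous densities, when \emph{both} solutions have extra regularity, is the subject of Hoff \cite{Hof}, Danchin, Fanelli and Paicu \cite{DFP}, and Pescatore and Violini \cite{PV}. For heat conducting fluids in the whole space see Fanelli and Mart\'inez-Martini \cite{FM}. The work closest to ours is the recent preprint \cite{X}. It compares a finite energy weak solution of the barotropic system with a Hoff-type solution of bounded density, and it too supplements the relative energy by measures of displacement and of lost mass. In the opposite direction, Do and Khai \cite{DK} construct non-unique heat conducting flows from data with unbounded density, for constitutive relations different from ours.

Our goal is to remove from the theorem of \cite{FN} every hypothesis on the density of the strong solution except an upper bound. We keep the same class of weak solutions, the no-slip condition, and the temperature dependent viscosity. We also dispense with second derivatives of the strong solution and with the Lipschitz bound on its velocity.

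The method is to compare the weak solution with the strong one composed with a bi-Lipschitz \emph{shift} $\Psi(t,\cdot)$ of $\Omega$, chosen to follow the particles of the weak solution. The weak velocity has no Lipschitz flow. On a time interval of length $h$, however, it has one outside a set whose measure is essentially $h$ times the relative dissipation. Off this set the two densities are compared particle by particle. The relative entropy then no longer has to control the density, except where it is large. Since the strong velocity is not Lipschitz, each time step multiplies the error by a constant and adds a remainder $e^{-c/h}$, and the error vanishes as $h\to0$.

Several ingredients are borrowed. The relative entropy is a modification of the one in \cite{FN}. Shifts in the relative entropy method come from the theory of shocks, see Leger \cite{Leg}, and the Lagrangian comparison of rough densities from \cite{Hof}. The flow estimate adapts an idea of Crippa and De Lellis \cite{CD}. The continuity equation is handled by the method of DiPerna and Lions \cite{DL} and an inequality of Bru\`e, Colombo and De Lellis \cite{BCD}. The final limit is in the spirit of Yudovich \cite{Yud}.

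The results are stated in Section \ref{m}. Section \ref{t} deals with transport by a Sobolev velocity field. The relative entropy inequality is derived in Section \ref{d} and used in Section \ref{w} to prove uniqueness. Section \ref{s} treats smooth domains, and Section \ref{c} lists what remains open.

\section{Main result}\label{m}

As in \cite{FNb,FN}, we take, with $a>0$ and $Z=\vr/\vt^{3/2}$,
\begin{gather}
p=\vt^{5/2}P(Z)+\frac a3\vt^4,\qquad \vr e=\frac32\vt^{5/2}P(Z)+a\vt^4,\qquad \vr s=\vr S(Z)+\frac{4a}3\vt^3,\label{m1}\\
P\in C^1[0,\infty),\quad P(0)=0,\quad 0<\tfrac53P(Z)-ZP'(Z)<cZ\ \ (Z>0),\quad \lim_{Z\to\infty}\frac{P(Z)}{Z^{5/3}}=P_\infty>0,\label{m2}\\
S'(Z)=-\frac32\,\frac{\frac53P(Z)-ZP'(Z)}{Z^2},\qquad\lim_{Z\to\infty}S(Z)=0.\label{m3}
\end{gather}
We also assume that
\begin{equation}\label{m4}
Z\mapsto ZP'(Z)\ \text{ is locally Lipschitz on }[0,\infty).
\end{equation}
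On $(0,\infty)$ this is used tacitly in \cite{FN}, where $p$ and $s$ are expanded to second order. Up to $Z=0$ it is needed only if the strong solution has vacuum, see Section \ref{w1s}. The condition $P'>0$ of \cite{FN} is not required. The transport coefficients belong to $C^1[0,\infty)$ and satisfy
\begin{equation}\label{m5}
\mu(\vt)\ge c^{-1}(1+\vt),\quad\eta\ge0,\quad|\mu'|+|\eta'|\le c,\quad c^{-1}(1+\vt^3)\le\kappa(\vt)\le c(1+\vt^3).
\end{equation}
This includes the coefficients of \cite{FN}.

Put $\gamma=\partial_\vt(\vr s)$. Integrating \eqref{m2}, \eqref{m3} gives $0\le P(Z)-P_\infty Z^{5/3}\le cZ$ and $0\le S(Z)\le c(1+\log^+(1/Z))$. Hence
\begin{equation}\label{m6}
\begin{gathered}
c^{-1}(\vr^{5/3}+\vt^4)\le p,\ \vr e\le c(1+\vr^{5/3}+\vt^4),\qquad 0\le\vr s\le c(1+\vr+\vt^3),\\
0\le\partial_\vt p\le c(\vr+\vt^3),\qquad 4a\vt^2\le\gamma\le c(\vr/\vt+\vt^2).
\end{gathered}
\end{equation}
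By \eqref{m4}, the functions $p$, $\partial_\vt p$, $\gamma$ are locally Lipschitz on $[0,\infty)\times(0,\infty)$.

\subsection{Weak solutions}\label{ws}

Let $\Omega$ be a bounded Lipschitz domain. We write $L^qL^r$ for $L^q(0,T;L^r(\Omega))$, $\|\cdot\|_r$ for the norm of $L^r(\Omega)$, and $D_t=\partial_t+\vu\cdot\nabla$. A trio $\{\vr,\vt,\vu\}$ is a \emph{weak solution} with data $\{\vr_0,\vt_0,\vu_0\}$ if the following holds.
\begin{itemize}
\item $\vr\ge0$ and $\vt>0$ a.e., $\vr\in C_{\rm weak}([0,T];L^{5/3})$, $\vr\vu\in C_{\rm weak}([0,T];L^{5/4})$, $\vt\in L^\infty L^4\cap L^2W^{1,2}$, $\vu\in L^2W^{1,2}_0$. At $t=0$, the quantities $\vr$, $\vr\vu$, $\vr s$ are given by the data.
\item For all $\tau\in[0,T]$ and all $\varphi,\boldsymbol\varphi$ of class $C^1([0,T]\times\overline\Omega)$ with $\boldsymbol\varphi|_{\partial\Omega}=0$,
\begin{gather}
\Big[\int_\Omega\vr\varphi\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega\vr D_t\varphi,\label{m7}\\
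\Big[\int_\Omega\vr\vu\cdot\boldsymbol\varphi\Big]_0^\tau=\int_0^\tau\!\!\int_\Omega\big(\vr\vu\cdot D_t\boldsymbol\varphi+p\Div\boldsymbol\varphi-\bS:\nabla\boldsymbol\varphi\big).\label{m8}
\end{gather}
\item For every such $\varphi\ge0$ and a.a.\ $\tau$,
\begin{equation}\label{m9}
\int_0^\tau\!\!\int_\Omega\frac\varphi\vt\Big(\bS:\nabla\vu+\frac{\kappa|\nabla\vt|^2}\vt\Big)\le\Big[\int_\Omega\vr s\varphi\Big]_0^\tau-\int_0^\tau\!\!\int_\Omega\Big(\vr sD_t\varphi-\frac{\kappa\nabla\vt}\vt\cdot\nabla\varphi\Big).
\end{equation}
\item For a.a.\ $\tau$,
\begin{equation}\label{m10}
\mathcal D(\tau):=\int_\Omega\Big(\frac12\vr_0|\vu_0|^2+\vr_0e(\vr_0,\vt_0)\Big)-\int_\Omega\Big(\frac12\vr|\vu|^2+\vr e\Big)(\tau)\ge0.
\end{equation}
\end{itemize}
With $\mathcal D\equiv0$ this is the definition of \cite{FN}. For the existence of such solutions when $P'>0$, see \cite[Theorem 3.1]{FNb}.

\subsection{Main result}

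Write $\dot f=\partial_tf+\tvu\cdot\nabla f$, and mark by a tilde the constitutive functions evaluated at $\{\tvr,\tvt,\tvu\}$. We call this trio a \emph{strong solution} if
\begin{equation}\label{m11}
0\le\tvr\le\overline\vr,\qquad\tvt\ge\underline\vt>0,\qquad\tvt,\tvu\in L^4(0,T;W^{1,6}(\Omega))\cap W^{1,2}(0,T;L^5(\Omega)),\qquad\tvu|_{\partial\Omega}=0,
\end{equation}
the pair $\tvr\in C_{\rm weak}([0,T];L^{5/3})$, $\tvu$ satisfies \eqref{m7}, and for a.a.\ $t$
\begin{gather}
\int_\Omega\big(\tvr\,\dot\tvu\cdot\boldsymbol\varphi+\tilde\bS:\nabla\boldsymbol\varphi-\tilde p\Div\boldsymbol\varphi\big)=0\quad\text{for all }\boldsymbol\varphi\in W^{1,2}_0(\Omega;\R^3),\label{m12}\\
\int_\Omega\Big(\big[\tvt\big(\tilde\gamma\dot\tvt+\partial_\vt\tilde p\Div\tvu\big)-\tilde\bS:\nabla\tvu\big]\varphi+\tilde\kappa\nabla\tvt\cdot\nabla\varphi\Big)=0\quad\text{for all }\varphi\in W^{1,2}(\Omega).\label{m13}
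\end{gather}
These are the equations \eqref{i1}--\eqref{i4} in non-conservative form. By interpolation, \eqref{m11} makes $\tvt$ and $\tvu$ H\"older continuous on $[0,T]\times\overline\Omega$. We set $\overline\vt=\max\tvt$.

\begin{Theorem}\label{T1}
Let $\Omega\subset\R^3$ be a bounded Lipschitz domain and assume \eqref{m1}--\eqref{m5}. Let $\{\tvr,\tvt,\tvu\}$ be a strong solution in $(0,T)\times\Omega$. Suppose that either $\partial\Omega$ is of class $C^2$, or there is $k\in L^2(0,T)$, $k\ge1$, such that
\begin{equation}\label{m14}
\operatorname*{ess\,sup}_{t\in(0,T)}\int_\Omega\exp\Big(\frac{|\nabla\tvu|+|\nabla\tvt|}{k(t)}\Big)\,{\rm d}x<\infty.
\end{equation}
Then every weak solution with the same initial data satisfies $\vr=\tvr$, $\vt=\tvt$, $\vu=\tvu$ a.e.\ in $(0,T)\times\Omega$.
\end{Theorem}

Condition \eqref{m14} holds if the two gradients belong to $L^2L^\infty$ or to $L^2BMO$. In particular it holds for the classical solutions of \cite{FN}. Theorem \ref{T1} also applies to data for which no classical solution can exist. The compatibility condition below is that of Cho and Kim \cite{CK}.

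\begin{Theorem}\label{T2}
Assume \eqref{m1}--\eqref{m5}. Let $\Omega$ and $\Omega_1$ be smooth bounded domains with $\overline\Omega_1\subset\Omega$, and put $\Omega_2=\Omega\setminus\overline\Omega_1$. Let $\vr_0\ge0$ be uniformly H\"older continuous in $\Omega_1$ and in $\Omega_2$. Let $\vt_0\in W^{2,2}(\Omega)$ with $\min\vt_0>0$ and $\nabla\vt_0\cdot\mathbf n|_{\partial\Omega}=0$. Let $\vu_0\in W^{1,2}_0(\Omega;\R^3)$ satisfy
\[
\Div(\bA(\vt_0)\nabla\vu_0)-\nabla p(\vr_0,\vt_0)=\sqrt{\vr_0}\,\mathbf g\quad\text{for some }\mathbf g\in L^2(\Omega;\R^3).
\]
Then a strong solution exists on some interval $[0,T_0]$, $T_0>0$. Consequently, all weak solutions with these data coincide on $(0,T_0)$.
\end{Theorem}

\section{Transport by a Sobolev velocity field}\label{t}

Densities and velocities are extended by zero outside $\Omega$, and $\nabla\vu$ is the Jacobian matrix. For $\lambda\le\frac12$, a \emph{$\lambda$-shift} is a map $\Psi:\R^3\to\R^3$ that equals the identity outside $\Omega$ and for which $\Psi-\id$ is $\lambda$-Lipschitz. It maps $\Omega$ onto itself and is bi-Lipschitz with absolute constants.

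If uniformly bi-Lipschitz maps $\Phi_n$ converge uniformly to $\Phi$, and $F_n\to F$ in $L^q$ with $q<\infty$, then $F_n\circ\Phi_n\to F\circ\Phi$ in $L^q$. The same is true for time dependent maps. Combined with mollification, this justifies the chain rules for shifts and their inverses used below.

\subsection{A pointwise inequality}

Let $\mathcal M$ be the Hardy--Littlewood maximal operator. Inequality \eqref{t1} is a case of \cite[Proposition 1.7]{BCD}.

\begin{Lemma}\label{L1}
There is $c_0=c_0(\Omega)$ such that, for $\vu\in W^{1,2}_0(\Omega;\R^3)$, the function $g=c_0(\mathcal M|\nabla\vu|^{3/2})^{2/3}$ satisfies
\begin{gather}
|\vu(x)-\vu(y)|\le|x-y|\big(g(x)+\sqrt{g(x)g(y)}\big),\label{t1}\\
|\vu(x)-\vu(y)|\le|x-y|\big((g\one_\Omega)(x)+(g\one_\Omega)(y)\big)\label{t2}
\end{gather}
for $x,y$ outside a null set. Moreover, for every number $K\ge0$,
\begin{equation}\label{t3}
\|(g-c_0K)_+\|_{L^2(\R^3)}\le c\,\|(|\nabla\vu|-K)_+\|_2.
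\end{equation}
\end{Lemma}

\begin{proof}
Let $g_1=g/c_0$, $R=|x-y|$ and $B=B(x,2R)$. The mean value $\vu_B$ satisfies $|\vu(x)-\vu_B|\le cRg_1(x)$, and for every $\lambda>0$
\[
|\vu(y)-\vu_B|\le c\int_B\frac{|\nabla\vu(\xi)|}{|y-\xi|^2}\,{\rm d}\xi\le c\lambda g_1(y)+\frac c\lambda\|\nabla\vu\|_{L^{3/2}(B)}\le c\lambda g_1(y)+\frac{cR^2}\lambda g_1(x).
\]
Optimizing in $\lambda$ gives \eqref{t1}, and \eqref{t2} for $x,y\in\Omega$, if $c_0$ is large. For $x\in\Omega$ and $R=\operatorname{dist}(x,\partial\Omega)$, the field $\vu$ vanishes on a fixed proportion of $B(x,2R)$. Poincar\'e's inequality then yields $|\vu(x)|\le cRg_1(x)$, which completes the proof of \eqref{t2}. Finally, $g_1\le K+(\mathcal M(|\nabla\vu|-K)_+^{3/2})^{2/3}$, and $\mathcal M$ is bounded on $L^{4/3}$.
\end{proof}

\subsection{The equation of continuity}

In the rest of this section, $0\le\vr\in C_{\rm weak}([0,T];L^{5/3})$ and $\vu\in L^2W^{1,2}_0$ satisfy \eqref{m7}. Let $\omega(x)=c(1+|x|^2)^{-3}$ have unit integral, put $\omega_\delta=\delta^{-3}\omega(\cdot/\delta)$, and write $F_\delta=\omega_\delta*F$. Then
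\begin{equation}\label{t4}
D_t\vr_\delta+\vr_\delta\Div\vu=R_\delta:=\vr_\delta\Div\vu+\int\vr(y)\big(\vu(x)-\vu(y)\big)\cdot\nabla\omega_\delta(x-y)\,{\rm d}y.
\end{equation}

\begin{Lemma}\label{L2}
For every $n$, $\one_{\{\vr_\delta\le n\}}R_\delta\to0$ in $L^1((0,T)\times\Omega)$ as $\delta\to0$.
\end{Lemma}

\begin{proof}
We have $|x||\nabla\omega_\delta(x)|\le6\omega_\delta(x)$. By \eqref{t1} and H\"older's inequality,
\[
|R_\delta|\le c\,\vr_\delta g+c\,g^{1/2}(\vr g^{1/2})_\delta\le c\,\vr_\delta g+c\,g^{1/2}\vr_\delta^{1/4}(\vr g^{2/3})_\delta^{3/4}.
\]
Since $\|\vr g^{2/3}\|_1\le\|\vr\|_{3/2}\|g\|_2^{2/3}$, it follows that $\|\one_{\{\vr_\delta\le n\}}R_\delta\|_1\le c(n)\|\nabla\vu\|_2$. For fixed $\vr$ the expression $R_\delta$ is linear in $\vu$, so we may assume $\vu\in C^\infty_c$. In that case $R_\delta\to0$ in $L^1$ by Friedrichs' lemma.
\end{proof}

In particular, if $b\in C^1[0,\infty)$ and $b'$ has compact support, then
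\begin{equation}\label{t5}
\partial_tb(\vr)+\Div(b(\vr)\vu)=(b(\vr)-\vr b'(\vr))\Div\vu
\end{equation}
holds with test functions in $C^1([0,T]\times\overline\Omega)$.

For $I=[t_0,t_1]$, let $\mathcal W(I)$ be the set of continuous functions on $I\times\overline\Omega$ that belong to $W^{1,1}(I;L^5)$ and to $L^2(I;W^{1,q})$ for all $q<\infty$. By density, they are admissible in \eqref{m7}.

\begin{Lemma}\label{L3}
Let $F(\vr,\vt)$ be $C^1$ on $(0,\infty)\times[\underline\vt,\overline\vt]$, with $F=\vr F_\infty(\vt)$ for large $\vr$. Assume that $F$, $\partial_\vt F$ and $\vr\partial_\vr F$ extend continuously to $\vr=0$, the last one by zero. Then, for $\Theta\in\mathcal W(I)$ with values in $[\underline\vt,\overline\vt]$ and $\tau\in I$,
\[
\Big[\int_\Omega F(\vr,\Theta)\Big]_{t_0}^\tau=\int_{t_0}^\tau\!\!\int_\Omega\big((F-\vr\partial_\vr F)(\vr,\Theta)\Div\vu+\partial_\vt F(\vr,\Theta)D_t\Theta\big).
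\]
\end{Lemma}

\begin{proof}
For $F=\vr F_\infty(\vt)$ this is \eqref{m7}, so we may assume that $F$ vanishes for large $\vr$. If $F$ is $C^1$ up to $\vr=0$, multiply \eqref{t4} by $\partial_\vr F(\vr_\delta,\Theta)$, integrate by parts, and use Lemma \ref{L2}. In general, apply this to $F(\vr+\varepsilon,\vt)$ and let $\varepsilon\to0$ by dominated convergence.
\end{proof}

\subsection{A Lipschitz flow off a small set}

\begin{Lemma}\label{L4}
There is $c_*=c_*(\Omega)>0$ with the following property. Let $I=[t_0,t_1]$ and $|I|\le h$. There exist $\frac1{40}$-shifts $Y(t,\cdot)$, $t\in I$, a field $\vw\in L^2(I;W^{1,2}_0)$ and a measurable set $G\subset\Omega$ such that
\[
Y(t_0,\cdot)=\id,\qquad\partial_tY=\vw\circ Y,\qquad\vw\circ Y=\vu\circ Y\ \text{ a.e.\ in }I\times G.
\]
For every measurable $K(t)\ge0$ with $h\int_IK^2\le c_*$, they satisfy
\begin{equation}\label{t6}
\frac{|\Omega\setminus G|}h+\int_I\|\nabla(\vu-\vw)\|_2^2\le c(\Omega)\int_I\|(|\nabla\vu|-K)_+\|_2^2.
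\end{equation}
Moreover, for every $t\in I$,
\begin{equation}\label{t7}
\vr(t,Y(t,y))\det\nabla Y(t,y)=\vr(t_0,y)\quad\text{for a.a. }y\in G.
\end{equation}
\end{Lemma}

\begin{proof}
Let $\vu_n$ and $g_n$ be the spatial mollifications of $\vu$ and $g\one_\Omega$ by a nonnegative kernel supported in $B(0,1/n)$. By \eqref{t2},
\[
|\vu_n(x)-\vu_n(x')|\le|x-x'|(g_n(x)+g_n(x'))\quad\text{for all }x,x'.
\]
In particular $|\Div\vu_n|\le6g_n$. Let $X_n$ be the flow of $\vu_n$ starting at $t_0$. Put $\beta=1/100$ and
\[
G_n=\Big\{y\in\R^3:\ \int_Ig_n^2(t,X_n(t,y))\,{\rm d}t\le\beta^2/h\Big\}.
\]
This set contains all points at distance more than $1/n$ from $\Omega$, and these points do not move.

For $y\notin G_n$, let $\tau(y)$ be the first time at which $\int_{t_0}^\tau g_n^2(t,X_n)\,{\rm d}t=\beta^2/h$. For $t\le\tau(y)$ we have $\int_{t_0}^tg_n(s,X_n)\,{\rm d}s\le\beta$, so $\det\nabla X_n(t,y)\ge e^{-6\beta}$. Take $c_*=(\beta/2c_0)^2$. The triangle inequality in $L^2(t_0,\tau(y))$ gives
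\[
\int_{t_0}^{\tau(y)}(g_n-c_0K)_+^2(t,X_n(t,y))\,{\rm d}t\ge\frac{\beta^2}{4h}.
\]
We integrate over $y\notin G_n$, change variables, and use Jensen's inequality and \eqref{t3}. The result is
\begin{equation}\label{t8}
|\R^3\setminus G_n|\le c\,h\int_I\|(|\nabla\vu|-K)_+\|_2^2.
\end{equation}

For $y,y'\in G_n$, Gronwall's lemma gives $|X_n(t,y)-X_n(t,y')|\le e^{2\beta}|y-y'|$. Hence $y\mapsto\partial_tX_n(\cdot,y)$ is a Lipschitz map of $G_n$ into the Hilbert space $L^2(I;\R^3)$, with constant $2\beta e^{2\beta}h^{-1/2}\le\frac1{40}h^{-1/2}$. By Kirszbraun's theorem it has an extension $V_n$ to $\R^3$ with the same constant. Set $Y_n(t,y)=y+\int_{t_0}^tV_n(s,y)\,{\rm d}s$. Then $Y_n(t,\cdot)-\id$ is $\frac1{40}$-Lipschitz, and $Y_n=X_n$ on $I\times G_n$.

Along a subsequence, $V_n(\cdot,y)\rightharpoonup V(\cdot,y)$ in $L^2(I)$ for every $y$, and $Y_n\to Y$ uniformly. The limit $V$ has the same Lipschitz bound and vanishes outside $\Omega$. Thus each $Y(t,\cdot)$ is a $\frac1{40}$-shift, and
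\begin{equation}\label{t9}
\int_I|\nabla V(t,y)|^2\,{\rm d}t\le c/h\quad\text{for a.a. }y.
\end{equation}
Define $\vw=V\circ Y^{-1}$. Since $\vu_n\circ Y_n\to\vu\circ Y$ in $L^2(I\times\R^3)$, we may assume that this convergence holds in $L^2(I)$ for a.a.\ $y$. Let $G$ be the set of $y\in\Omega$ lying in infinitely many $G_n$. Then $V=\vu\circ Y$ a.e.\ in $I\times G$, and by Fatou's lemma $|\Omega\setminus G|$ obeys the bound \eqref{t8}. As $\nabla\vu=\nabla\vw$ a.e.\ on $Y(t,G)$, estimate \eqref{t9} yields
\[
\int_I\|\nabla(\vu-\vw)\|_2^2\le c\int_I\|(|\nabla\vu|-K)_+\|_2^2+c\,|\Omega\setminus G|\Big(\int_IK^2+\frac1h\Big).
\]
This proves \eqref{t6}.

Finally, $J=\det\nabla Y$ lies in $[\frac12,2]$ and satisfies $\partial_tJ=J(\Div\vu)\circ Y$ a.e.\ in $I\times G$. For $b$ as in \eqref{t5}, equation \eqref{t4} gives
\[
\partial_t\,b(J\,\vr_\delta\circ Y)=b'(J\,\vr_\delta\circ Y)\,J\,R_\delta\circ Y\quad\text{in }I\times G.
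\]
By Lemma \ref{L2} the right-hand side tends to zero in $L^1(I\times G)$. Since $b$ is arbitrary, \eqref{t7} follows.
\end{proof}

\section{Relative entropy inequality}\label{d}

In Sections \ref{d} and \ref{w} we fix a weak solution and a strong solution satisfying \eqref{m14}, with the same data. Constants may depend on these two solutions, but not on the shifts, the time intervals, or the parameters $h$ and $L$ introduced below.

\subsection{Admissible test functions}

From \eqref{m6}, \eqref{m10}, and \eqref{m9} with $\varphi=1$, we get $\vr|\vu|^2\in L^\infty L^1$ and $\sqrt\kappa\,\nabla\vt/\vt\in L^2L^2$. Consequently,
\[
\vr s\in L^\infty L^{4/3},\quad\vr s\vu\in L^2L^{12/11},\quad\kappa\nabla\vt/\vt\in L^2L^{8/7},\quad\bS\in L^2L^{4/3},\quad\vr|\vu|^2\in L^1L^{15/14}.
\]
Moreover $\vt\in L^\infty L^4\cap L^3L^9\subset L^{17/3}L^{17/3}$. The next lemma is the usual pressure estimate, cf.\ \cite{FP}.

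\begin{Lemma}\label{L5}
There is $q_0>1$ such that $\vr^{5/3}+\vt^4+\vr|\vu|^2\in L^2L^{q_0}$.
\end{Lemma}

\begin{proof}
By interpolation with $L^\infty L^1$, it suffices to show that $\vr\in L^{31/18}L^{31/18}$. Choose $b_n\ge0$ as in \eqref{t5}, converging pointwise to $(1+\vr)^{1/18}$, with $b_n+\vr|b_n'|\le2(1+\vr)^{1/18}$.

Let $\mathcal B$ be the Bogovskii right inverse of the divergence. On data of zero mean it is bounded from $L^q$ to $W^{1,q}_0$, and from $(W^{1,q'})^*$ to $L^q$, for $1<q<\infty$ \cite[Theorem 10.11]{FNb}. Put $\boldsymbol\varphi_n=\mathcal B[b_n(\vr)-|\Omega|^{-1}\int_\Omega b_n(\vr)]$. Then $\boldsymbol\varphi_n$ is bounded in $L^\infty W^{1,30}_0$. By \eqref{t5}, $\partial_tb_n(\vr)$ is bounded in $L^2(W^{1,5/4})^*$, so $\partial_t\boldsymbol\varphi_n$ is bounded in $L^2L^5$.

Mollify the momentum equation in time. The gradient of the mollified pressure then lies in $W^{-1,15/14}$, so this pressure lies in $L^{15/14}(\Omega)$ by Ne\v cas' lemma. We may therefore test by $\psi(t)\boldsymbol\varphi_n$ with $\psi\in C^1_c(0,T)$, $0\le\psi\le1$. Since $\Div\boldsymbol\varphi_n\in L^\infty$, the mollification can be removed, and we obtain
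\[
\int_0^T\psi\int_\Omega p\,b_n(\vr)\le c\big(1+\|\psi'\|_{L^1(0,T)}\big).
\]
Let $\psi\to1$ and $n\to\infty$, and use \eqref{m6} and Fatou's lemma.
\end{proof}

Let $\cT$ consist of $0$ and of those Lebesgue points of $t\mapsto\vr s\in L^{5/4}(\Omega)$ at which \eqref{m10} holds and the weakly continuous representatives agree with $\vr$ and $\vr\vu$. This set has full measure, and \eqref{m7}--\eqref{m9} hold between any two of its points. By density and the bounds above, they hold for test functions in $\mathcal W(I)$, with zero trace in \eqref{m8} and with a positive lower bound in \eqref{m9}.

\subsection{The shifted strong solution}

Let $t_0<t_1$ belong to $\cT$, and let $\Psi(t,\cdot)$, $t\in I=[t_0,t_1]$, be $\frac14$-shifts with $\partial_t\Psi\in L^2(I;L^6)$. We set
\begin{gather*}
r=\tvr\circ\Psi,\quad\Theta=\tvt\circ\Psi,\quad\vU=\tvu\circ\Psi,\quad\mathbf A=\dot\tvu\circ\Psi,\quad B=\dot\tvt\circ\Psi,\\
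\vv=\vu-\vU,\quad\phi=\vt-\Theta,\quad\vz=D_t\Psi-\vU,\quad\Gamma=1+|\nabla\tvu\circ\Psi|+|\nabla\tvt\circ\Psi|,\\
\Lambda(t)=k^2+\|\nabla\tvu\|_6^4+\|\nabla\tvt\|_6^4+\|\partial_t\tvu\|_5^2+\|\partial_t\tvt\|_5^2.
\end{gather*}
Note that $1\le\Lambda\in L^1(0,T)$. By \eqref{m14}, for $q<\infty$ and $L\ge1$,
\begin{equation}\label{d1}
\|\Gamma\|_q\le c_qk,\qquad\|(\Gamma-Lk)_+\|_q\le c_qk\,e^{-L/q},\qquad\|\Gamma\|_6^4+\|\mathbf A\|_5^2+\|B\|_5^2\le c\Lambda.
\end{equation}
Hence $\vU,\Theta\in\mathcal W(I)$, and
\begin{equation}\label{d2}
D_t\vU=\mathbf A+(\nabla\tvu\circ\Psi)\vz,\qquad D_t\Theta=B+(\nabla\tvt\circ\Psi)\cdot\vz.
\end{equation}

Test \eqref{m12} by $\vv\circ\Psi^{-1}$ and \eqref{m13} by $(\phi/\Theta)\circ\Psi^{-1}$, and change variables. With $\bS_\Psi=\bA(\Theta)\nabla\vU$, we obtain for a.a.\ $t$
\begin{gather}
\int_\Omega\big(r\mathbf A\cdot\vv+\bS_\Psi:\nabla\vv-p(r,\Theta)\Div\vv\big)=R_1,\label{d3}\\
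\int_\Omega\Big(\big(\gamma(r,\Theta)B+\partial_\vt p(r,\Theta)\Div\vU\big)\phi-\frac\phi\Theta\bS_\Psi:\nabla\vU+\kappa(\Theta)\nabla\Theta\cdot\nabla\frac\vt\Theta\Big)=R_2.\label{d4}
\end{gather}
The remainders come from replacing $\det\nabla\Psi$ by $1$ and $(\nabla\Psi)^{-1}$ by $\bI$. Therefore
\begin{equation}\label{d5}
|R_1|+|R_2|\le c\int_\Omega|\nabla\Psi-\bI|\Big(|\mathbf A||\vv|+|B||\phi|+\Gamma\Big(|\nabla\vv|+\Big|\nabla\frac\vt\Theta\Big|+\Gamma|\phi|\Big)\Big).
\end{equation}

\subsection{The relative entropy}

Let $H_\Theta=\vr e-\Theta\vr s$ be the ballistic free energy, and let $f(\vr,\vt)=H_\vt(\vr,\vt)$. Gibbs' relation reads $\partial_\vt f=-\vr s$ and $\vr\partial_\vr f-f=p$.

Fix $M=\overline\vr+1$ and write $\vr_*=\vr\one_{\{\vr>M\}}$. Choose a continuous partition of unity $\{\chi_j\}_{j\ge0}$ on $[0,\infty)$ with $\operatorname{supp}\chi_0\subset[0,2M]$ and $\operatorname{supp}\chi_j\subset[2^{j-1}M,2^{j+1}M]$ for $j\ge1$. Put
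\[
f_j(\vr,\vt)=\vr\int_0^\vr\chi_j(\xi)\frac{p(\xi,\vt)}{\xi^2}\,{\rm d}\xi\quad(j\ge1),\qquad f_0=f-\sum_{j\ge1}f_j.
\]
Then $\vr\partial_\vr f_j-f_j=\chi_jp$ for all $j\ge0$, and each $f_j$ satisfies the hypotheses of Lemma \ref{L3}. By \eqref{m6}, $|\partial_\vt f_j|\le c\vr\one_{\{\vr>2^{j-1}M\}}$ for $j\ge1$ and $\vt\in[\underline\vt,\overline\vt]$.

Since $\partial_t\tvt$ is not bounded, high densities have to be paired with smoother temperatures. Extend $\tvt$ to $\R^3$ by Stein's operator, truncate it to $[\underline\vt,\overline\vt]$, and mollify it in space at scale $2^{-j/3}$. The resulting functions $\tvt_j$ satisfy
\[
\|\tvt-\tvt_j\|_\infty\le c\,2^{-j/6}\Lambda^{1/4},\qquad\|\partial_t\tvt_j\|_\infty+\|\nabla\tvt_j\|_\infty\le c\,2^{j/5}\Lambda^{1/2}.
\]
With $\Theta_j=\tvt_j\circ\Psi$, define
\begin{gather*}
\mathcal E=H_\Theta(\vr,\vt)-H_\Theta(\vr,\Theta)+\sum_{j\ge1}f_j(\vr,\Theta_j),\qquad
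\mathcal F=\int_\Omega\Big(\frac12\vr|\vv|^2+\mathcal E\Big)+\mathcal D,\\
\pi=p(\vr,\Theta)-\sum_{j\ge1}\chi_j(\vr)p(\vr,\Theta_j),\qquad N=\sum_{j\ge1}\partial_\vt f_j(\vr,\Theta_j)D_t\Theta_j,\qquad\Sigma=\vr s(\vr,\vt)-\vr s(\vr,\Theta).
\end{gather*}
The first two terms of $\mathcal E$ are the relative entropy of \cite{FN} with the reference density replaced by $\vr$ itself. The sum vanishes for $\vr\le M$. Summing over the indices with $2^{j-1}M<\vr$, we find
\begin{equation}\label{d6}
|\pi-\chi_0(\vr)p(\vr,\Theta)|\le c\Lambda^{1/4}\vr_*^{5/6},\qquad|N|\le c\Lambda^{1/2}\vr_*^{6/5}(1+|\vz|).
\end{equation}

Apply Lemma \ref{L3} to $f_0(\vr,\Theta)$, $f_j(\vr,\Theta)$ and $f_j(\vr,\Theta_j)$. Add the identities for $f_0(\vr,\Theta)$ and for the differences $f_j(\vr,\Theta)-f_j(\vr,\Theta_j)$, $j\ge1$. The series converge by dominated convergence, thanks to the termwise bounds behind \eqref{d6} and to $\vr\log(2+\vr)|D_t\Theta|\in L^1$. We get
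\[
\Big[\int_\Omega\Big(f(\vr,\Theta)-\sum_{j\ge1}f_j(\vr,\Theta_j)\Big)\Big]_{t_0}^\tau=-\int_{t_0}^\tau\!\!\int_\Omega\big(\pi\Div\vu+\vr s(\vr,\Theta)D_t\Theta+N\big).
\]
Next, \eqref{m7} with $\varphi=\frac12|\vU|^2$, \eqref{m8} with $\boldsymbol\varphi=\vU$, and the definition of $\mathcal D$ give
\[
\Big[\int_\Omega\Big(\frac12\vr|\vv|^2+\vr e\Big)+\mathcal D\Big]_{t_0}^\tau=\int_{t_0}^\tau\!\!\int_\Omega\big(-\vr\vv\cdot D_t\vU-p\Div\vU+\bS:\nabla\vU\big).
\]
Combining these two identities with \eqref{m9} for $\varphi=\Theta$, we arrive at
\begin{equation}\label{d7}
\begin{split}
[\mathcal F]_{t_0}^\tau&+\int_{t_0}^\tau\!\!\int_\Omega\Big(\frac\Theta\vt\bS:\nabla\vu-\bS:\nabla\vU+\frac{\kappa\nabla\vt}\vt\cdot\Big(\frac\Theta\vt\nabla\vt-\nabla\Theta\Big)\Big)\\
&\le\int_{t_0}^\tau\!\!\int_\Omega\big(-\vr\vv\cdot D_t\vU-p\Div\vU+\pi\Div\vu-\Sigma D_t\Theta+N\big)
\end{split}
\end{equation}
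for $\tau\in I\cap\cT$. No derivative of $\tvr$ appears.

\section{Weak-strong uniqueness}\label{w}

We now prove Theorem \ref{T1} under hypothesis \eqref{m14}.

\subsection{Preliminaries, notation}\label{w1s}

Let $d=\min\{|\vr-r|,1\}$ and $\mathcal R=\phi^2+\phi^4+\vr_*^{5/3}$. For a time $t\in\cT$ and a shift $\Psi$, put
\[
\cH(t;\Psi)=\int_\Omega\big(\vr|\vv|^2+\mathcal R\big)+\mathcal D(t),\qquad\cG(t;\Psi)=\int_\Omega\big(|\nabla\Psi-\bI|^2+d^2\big).
\]
Both are bounded by a constant, in view of \eqref{m10}.

Call a point \emph{essential} if $\vr\le M$ and $\underline\vt/2\le\vt\le2\overline\vt$, and \emph{residual} otherwise. At residual points, $1\le c(d+|\phi|)$ and $1+\vr^{5/3}+\vt^4\le c\mathcal R$. With $\ell=d+|\phi|+\phi^2+\vr_*$, we claim that
\begin{gather}
c^{-1}\mathcal R-cd^2\le\mathcal E\le c\mathcal R,\label{w1}\\
|\vr-r|\le c\ell,\qquad|\Sigma-\gamma(r,\Theta)\phi|\le c|\phi|\ell,\qquad|\Sigma|\le c(|\phi|+|\phi|^3+\vr_*),\label{w2}\\
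|\pi-p(r,\Theta)|\le c\big(d+\Lambda^{1/4}\vr_*^{5/6}\big),\qquad|p(\vr,\vt)-\pi-\partial_\vt p(r,\Theta)\phi|\le c(\mathcal R+d^2).\label{w3}
\end{gather}

For the lower bound in \eqref{w1}, note that \eqref{m6} gives
\[
H_\Theta(\vr,\vt)-H_\Theta(\vr,\Theta)=\int_\Theta^\vt(\xi-\Theta)\gamma(\vr,\xi)\,{\rm d}\xi\ge c^{-1}(\phi^2+\phi^4).
\]
Moreover $\sum_{j\ge1}f_j(\vr,\Theta_j)$ is nonnegative, it exceeds $c^{-1}\vr^{5/3}$ for $\vr\ge4M$, and $d=1$ for $\vr>M$.

At essential points we have $\pi=p(\vr,\Theta)$, and the remaining bounds follow from the Lipschitz continuity of $p$, $\partial_\vt p$ and $\gamma$. Only increments based at $(r,\Theta)$ occur, so \eqref{m4} is not needed at $Z=0$ when $\inf\tvr>0$.

At residual points they follow from \eqref{m6} and \eqref{d6}. For the middle bound in \eqref{w2}, write the left-hand side as $|\int_\Theta^\vt(\gamma(\vr,\xi)-\gamma(r,\Theta))\,{\rm d}\xi|$ if $\vt\ge\underline\vt/2$. If $\vt<\underline\vt/2$, use $0\le\vr s\le c(1+\vr)$.

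Since $\cH$ is bounded, we also have
\begin{equation}\label{w4}
\|\ell\|_{5/3}^2+\|\Sigma\|_{5/4}^2+\|\vr_*^{6/5}\|_{6/5}^2\le c(\cH+\cG).
\end{equation}

The dissipation is measured by
\[
\cX=\|\nabla\vv\|_2^2+\int_\Omega(1+\vt^3)|\mathbf h|^2\in L^1(I),\qquad\mathbf h=\frac{\nabla\vt}\vt-\frac{\nabla\Theta}\Theta.
\]
The function $\psi=(\vt/\Theta)^{3/2}-1$ satisfies $|\phi|\le c|\psi|$, $\|\psi\|_2^2\le c\cH$ and $\|\nabla\psi\|_2^2\le c\cX$. Therefore
\begin{equation}\label{w5}
\|\vv\|_6^2+\|\phi\|_6^2+\|\nabla(\vt/\Theta)\|_2^2\le c(\cX+\cH).
\end{equation}
By \eqref{d1} and interpolation, for any $\delta>0$,
\begin{equation}\label{w6}
\|\Gamma\psi\|_2^2\le\|\Gamma\|_6^2\|\psi\|_3^2\le c\Lambda^{1/2}\|\psi\|_2\|\psi\|_{W^{1,2}}\le\delta\cX+c_\delta\Lambda\cH.
\end{equation}

\subsection{Relative entropy balance}

Add \eqref{d3} and \eqref{d4} to \eqref{d7}, and use \eqref{d2}. This gives
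\begin{equation}\label{w7}
[\mathcal F]_{t_0}^\tau+\int_{t_0}^\tau\!\!\int_\Omega(\mathcal V+\mathcal Q)\le\int_{t_0}^\tau(I_1+I_2+I_3-R_1-R_2),
\end{equation}
where
\begin{align*}
\mathcal V&=\frac\Theta\vt\bS:\nabla\vu-\bS:\nabla\vU-\bS_\Psi:\nabla\vv+\frac\phi\Theta\bS_\Psi:\nabla\vU,\\
\mathcal Q&=\kappa(\vt)\Theta\frac{\nabla\vt}\vt\cdot\mathbf h-\kappa(\Theta)\nabla\Theta\cdot\nabla\frac\vt\Theta,\\
I_1&=-\int_\Omega\big((\vr-r)\mathbf A\cdot\vv+(\Sigma-\gamma(r,\Theta)\phi)B\big),\\
I_2&=\int_\Omega\big(N-\vr\vv\cdot(\nabla\tvu\circ\Psi)\vz-\Sigma(\nabla\tvt\circ\Psi)\cdot\vz\big),\\
I_3&=\int_\Omega\big((\pi-p(r,\Theta))\Div\vv-(p-\pi-\partial_\vt p(r,\Theta)\phi)\Div\vU\big).
\end{align*}
Let $L\ge1$, $K=Lk$ and $\delta>0$.

\step1 By \eqref{w2}, \eqref{w4}, \eqref{w5} and $\frac35+\frac15+\frac16<1$,
\[
|I_1|\le c\|\ell\|_{5/3}\big(\|\mathbf A\|_5\|\vv\|_6+\|B\|_5\|\phi\|_6\big)\le\delta\cX+c_\delta\Lambda(\cH+\cG).
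\]

\step2 By \eqref{d6}, \eqref{w4} and H\"older's inequality,
\begin{align*}
|I_2|&\le c\Lambda^{1/2}\big(\cH+\|\vr_*^{6/5}\|_{6/5}\|\vz\|_6\big)+c\big(\|\sqrt\vr\|_{10/3}\|\sqrt\vr\vv\|_2+\|\Sigma\|_{5/4}\big)\|\Gamma\|_{30}\|\vz\|_6\\
&\le\delta\|\vz\|_6^2+c_\delta\Lambda(\cH+\cG).
\end{align*}

\step3 We use \eqref{w3} and $|\Div\vU|\le cK+c(\Gamma-K)_+$. With $q_0$ from Lemma \ref{L5}, estimate \eqref{d1} gives
\[
|I_3|\le\delta\cX+c_\delta(\Lambda+K)(\cH+\cG)+c\,k\,e^{-L/q_0'}\|1+\vr^{5/3}+\vt^4\|_{q_0}.
\]
The time integral of the last term is at most $ce^{-L/q_0'}$.

\step4 By \eqref{d1},
\[
\big\|\,|\nabla\Psi-\bI|\,\Gamma\big\|_2^2\le2K^2\cG+ck^2e^{-L}.
\]
Therefore \eqref{d5}, \eqref{w5} and \eqref{w6} yield
\[
|R_1|+|R_2|\le\delta\cX+c_\delta\big(\Lambda(\cH+\cG)+K^2\cG+k^2e^{-L}\big).
\]

\subsection{Dissipative terms}

\subsubsection{Viscosity}

The operator $\bA(\vt)$ is symmetric, nonnegative and Lipschitz in $\vt$. Expanding $\nabla\vu=\nabla\vv+\nabla\vU$, we get
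\[
\mathcal V=\frac\Theta\vt\bA(\vt)\nabla\vv:\nabla\vv+\Big(\bA(\vt)-\bA(\Theta)-2\phi\frac{\bA(\vt)}\vt\Big)\nabla\vv:\nabla\vU+\phi\Big(\frac{\bA(\Theta)}\Theta-\frac{\bA(\vt)}\vt\Big)\nabla\vU:\nabla\vU.
\]
The function $\bA(\vt)/\vt$ is bounded and Lipschitz on $[\underline\vt/2,\infty)$. So for $\vt\ge\underline\vt/2$,
\begin{equation}\label{w8}
\mathcal V\ge c^{-1}\big|\nabla\vv+\nabla^t\vv-\tfrac23\Div\vv\,\bI\big|^2-c|\phi|\Gamma|\nabla\vv|-c\phi^2\Gamma^2.
\end{equation}
If $\vt<\underline\vt/2$, then $\Theta/\vt\ge1$ and $|\phi|\ge\underline\vt/2$. The definition of $\mathcal V$ gives $\mathcal V\ge\bA(\vt)\nabla\vv:\nabla\vv-c\Gamma|\nabla\vv|-c\Gamma^2$, so \eqref{w8} holds again. Korn's inequality in $W^{1,2}_0$ now implies
\[
\int_\Omega\mathcal V\ge c^{-1}\|\nabla\vv\|_2^2-c\|\Gamma\psi\|_2^2.
\]

\subsubsection{Heat conductivity}

Since $\nabla(\vt/\Theta)=(\vt/\Theta)\mathbf h$,
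\[
\mathcal Q=\kappa(\vt)\Theta|\mathbf h|^2+\Big(\kappa(\vt)-\kappa(\Theta)\frac\vt\Theta\Big)\nabla\Theta\cdot\mathbf h.
\]
By \eqref{m5}, $(\kappa(\vt)-\kappa(\Theta)\vt/\Theta)^2\le c\kappa(\vt)\psi^2$, as one checks separately for $\vt\le2\overline\vt$ and $\vt>2\overline\vt$. Hence
\[
\mathcal Q\ge c^{-1}(1+\vt^3)|\mathbf h|^2-c\Gamma^2\psi^2.
\]

We insert these bounds and Steps 1--4 into \eqref{w7}, and use \eqref{w6} and \eqref{w1}. With $\nu=1/q_0'$, we conclude that
\begin{equation}\label{w9}
\begin{split}
\cH(\tau)+\int_{t_0}^\tau\cX\le{}&c\big(\cH(t_0)+\cG(\tau)\big)+\delta\int_{t_0}^\tau\|\vz\|_6^2\\
&+c_\delta\int_{t_0}^\tau\big((\Lambda+K)(\cH+\cG)+K^2\cG\big)+c_\delta e^{-\nu L}
\end{split}
\end{equation}
for all $\delta>0$, $L\ge1$ and $\tau\in I\cap\cT$.

\subsection{Choice of the shift}

For $h>0$, put $\mathcal N_h(t;\Psi)=\cH(t;\Psi)+h^{-1}\cG(t;\Psi)$.

\begin{Proposition}\label{P1}
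There are $\varepsilon\in(0,1)$ and $C_*\ge2$ with the following property. Let $0<h\le\varepsilon$, let $t_0<t_1$ in $\cT$ satisfy $\int_{t_0}^{t_1}\Lambda\le h$, and let $\Psi_0$ be a $\frac1{10}$-shift. Then there is a $\frac1{10}$-shift $\Psi_1$ such that
\[
\mathcal N_h(t_1;\Psi_1)\le C_*\big(\mathcal N_h(t_0;\Psi_0)+e^{-\nu\varepsilon/h}\big).
\]
\end{Proposition}

\begin{proof}
Take $L=\varepsilon/h$, where $4\varepsilon^2\le c_*$. Then
\begin{equation}\label{w10}
|I|\le h,\qquad\int_I(\Lambda+K)\le2\varepsilon,\qquad\int_IK^2\le\varepsilon^2/h.
\end{equation}
Let $Y,\vw,G$ and $\tilde Y,\tilde\vw,\tilde G$ be given by Lemma \ref{L4} for the weak and the strong solution, respectively. Define
\[
\Psi(t,\cdot)=\tilde Y(t,\cdot)\circ\Psi_0\circ Y(t,\cdot)^{-1}.
\]
These are $\frac14$-shifts, because $\frac{41}{40}\cdot\frac{11}{10}\cdot\frac{40}{39}<\frac54$. Moreover $\partial_t\Psi+(\nabla\Psi)\vw=\tilde\vw\circ\Psi$. Thus $\partial_t\Psi\in L^2(I;L^6)$, and
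\begin{equation}\label{w11}
\vz=(\nabla\Psi)(\vu-\vw)+(\tilde\vw-\tvu)\circ\Psi.
\end{equation}
Let $\overline\cH$ and $\overline\cG$ be the suprema of $\cH$ and $\cG$ over $I\cap\cT$, and put $X=\int_I\cX$. All three are finite.

\step1 \emph{The exceptional sets.} Observe that $(|\nabla\vu|-2K)_+\le|\nabla\vv|+2(\Gamma-K)_+$. We apply \eqref{t6} with the threshold $2K$ to both solutions. By \eqref{d1} and \eqref{w11},
\begin{equation}\label{w12}
\frac{|\Omega\setminus G|+|\Omega\setminus\tilde G|}h+\int_I\big(\|\nabla(\vu-\vw)\|_2^2+\|\nabla(\tvu-\tilde\vw)\|_2^2+\|\vz\|_6^2\big)\le c\,(X+e^{-\nu L}).
\end{equation}

\step2 \emph{The deformation.} The field $\zeta=\tilde Y\circ\Psi_0-Y$ satisfies $\nabla\zeta=((\nabla\Psi-\bI)\circ Y)\nabla Y$ and
\[
\partial_t\zeta=\big((\tilde\vw-\tvu)\circ\Psi-\vv+(\vu-\vw)\big)\circ Y.
\]
By \eqref{w12} and $|I|\le h$, for $t\in I$,
\begin{equation}\label{w13}
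\|\nabla\Psi(t)-\bI\|_2^2\le c\|\nabla\zeta(t)\|_2^2\le c\,\cG(t_0)+c\,h(X+e^{-\nu L}).
\end{equation}

\step3 \emph{The density.} For a.a.\ $y\in G\cap\Psi_0^{-1}(\tilde G)$, formula \eqref{t7} gives
\[
\vr(t,Y(t,y))=\frac{\vr(t_0,y)}{\det\nabla Y(t,y)},\qquad r(t,Y(t,y))=\frac{r(t_0,y)}{\det\nabla\tilde Y(t,\Psi_0(y))}.
\]
Since $(\nabla\tilde Y\circ\Psi_0)\nabla\Psi_0=\nabla Y+\nabla\zeta$, the two determinants differ by at most $c(|\nabla\zeta|+|\nabla\Psi_0-\bI|)$. As $r\le\overline\vr$, we get
\[
d(t,Y(t,y))\le c\big(d(t_0,y)+|\nabla\zeta(t,y)|+|\nabla\Psi_0(y)-\bI|\big).
\]
For the other points $y$ we use $d\le1$ and \eqref{w12}. Together with \eqref{w13}, this yields
\begin{equation}\label{w14}
h^{-1}\overline\cG\le c\big(h^{-1}\cG(t_0)+X+e^{-\nu L}\big).
\end{equation}

\step4 \emph{Absorption.} From \eqref{w9}, \eqref{w10}, \eqref{w12} and $h\le\varepsilon$,
\[
\overline\cH+X\le c\,\cH(t_0)+c\,\delta X+c_\delta\big(\varepsilon\overline\cH+\varepsilon h^{-1}\overline\cG+e^{-\nu L}\big).
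\]
Insert \eqref{w14}, then choose first $\delta$ and then $\varepsilon$ small, independently of $h$. We obtain
\begin{equation}\label{w15}
\overline\cH+X+h^{-1}\overline\cG\le c\big(\mathcal N_h(t_0;\Psi_0)+e^{-\nu L}\big).
\end{equation}

\step5 \emph{Truncation.} It remains to bring the Lipschitz constant back to $\frac1{10}$, which we do by the Lipschitz truncation of \cite{AF}. Apply Lemma \ref{L1} to $\Psi(t_1)-\id$. By \eqref{t2}, this map is $\frac1{10}$-Lipschitz on $\{g\one_\Omega\le\frac1{20}\}$, up to a null set. Kirszbraun's theorem gives a $\frac1{10}$-shift $\Psi_1$ that agrees with $\Psi(t_1)$ outside a set $E$ with
\[
|E|\le c\|g\|_2^2\le c\,\cG(t_1;\Psi(t_1)).
\]
The integrands of $\cH$ and $\cG$ are unchanged a.e.\ off $E$. Since $\tvu$ and $\tvt$ are bounded, on $E$ the new integrands are at most $c(1+\vr|\vv|^2+\mathcal R)$, where $\vv$ and $\mathcal R$ refer to $\Psi(t_1)$. Hence $\mathcal N_h(t_1;\Psi_1)\le c\,\mathcal N_h(t_1;\Psi(t_1))$, and \eqref{w15} concludes the proof.
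\end{proof}

\subsection{Conclusion}

Fix $\sigma>0$ with $2\sigma\log C_*<\nu\varepsilon$. Suppose that $\cH(\tau_0;\id)=\cG(\tau_0;\id)=0$ for some $\tau_0\in\cT$, as is the case for $\tau_0=0$. Let $\tau\in\cT$, $\tau>\tau_0$, satisfy $\int_{\tau_0}^\tau\Lambda\le\sigma$.

Given $h\le\varepsilon$, divide $[\tau_0,\tau]$ into $n\le2\sigma/h+1$ intervals with end points in $\cT$, on each of which $\int\Lambda\le h$. Starting from the identity, $n$ applications of Proposition \ref{P1} produce a $\frac1{10}$-shift $\Psi_h$ with
\[
\mathcal N_h(\tau;\Psi_h)\le n\,C_*^{\,n}\,e^{-\nu\varepsilon/h}\to0\quad\text{as }h\to0.
\]
In particular $\Psi_h\to\id$ in $W^{1,2}$, and hence uniformly. It follows that $\tvu\circ\Psi_h\to\tvu$ and $\tvt\circ\Psi_h\to\tvt$ uniformly, and $\tvr\circ\Psi_h\to\tvr$ in $L^1$. Therefore $\cH(\tau;\id)=\cG(\tau;\id)=0$.

Since $\Lambda\in L^1(0,T)$, finitely many repetitions extend this to all $\tau\in\cT$. Thus $\vr=\tvr$, $\vt=\tvt$ and $\vr(\vu-\tvu)=0$. To identify the velocity in the vacuum, use \eqref{w9} with $\Psi=\id$, so that $\vz=\vv$. Taking $\delta$ small and letting $L\to\infty$ gives $\nabla\vv=0$, that is, $\vu=\tvu$. This proves Theorem \ref{T1} under \eqref{m14}.

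\section{Smooth domains}\label{s}

\subsection{Exponential integrability}

To finish the proof of Theorem \ref{T1}, we show that every strong solution satisfies \eqref{m14} if $\partial\Omega$ is of class $C^2$. Using
\[
\partial_j(\mu\,\partial_iu_j)=\partial_i(\mu\Div\vu)+\partial_j\mu\,\partial_iu_j-\partial_i\mu\Div\vu,
\]
we rewrite \eqref{m12} as
\[
-\Div(\tilde\mu\nabla\tvu)-\nabla\big((\tfrac13\tilde\mu+\tilde\eta)\Div\tvu\big)=\mathbf f-\nabla\tilde p,\qquad|\mathbf f|\le c\big(|\dot\tvu|+|\nabla\tvt||\nabla\tvu|\big).
\]
By \eqref{m11}, $\mathbf f\in L^2L^3$ and $\tilde p\in L^\infty$. Since $W^{1,3}\subset BMO$, the right-hand side equals $\Div\mathbb G$ with $\mathbb G\in L^2BMO$.

The system is strongly elliptic, with coefficients that are H\"older continuous uniformly in $t$. For such a system in a $C^2$ domain, with zero Dirichlet data, one has $\|\nabla\tvu\|_{BMO}\le c\|\mathbb G\|_{BMO}$, both norms including the $L^2$ norm; see Acquistapace \cite{Acq}. Hence $\nabla\tvu\in L^2BMO$.

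By \eqref{m13}, the function $\int_0^{\tvt}\kappa(\xi)\,{\rm d}\xi$ solves the Neumann problem for the Laplacian with a right-hand side in $L^2L^3$. Its gradient therefore belongs to $L^2W^{1,3}\subset L^2BMO$. Since $\kappa$ is bounded below, the John--Nirenberg inequality gives \eqref{m14}. Theorem \ref{T1} is proved.

\subsection{Proof of Theorem \ref{T2}}

By Theorem \ref{T1}, it suffices to construct a strong solution. Let $\mathcal C$ be the Banach algebra of functions that are $C^\alpha$ in $\overline\Omega_1$ and in $\overline\Omega_2$, where $0<\alpha<\frac14$ is so small that $\vr_0\in\mathcal C$. The coefficients $\bA_0=\bA(\vt_0)$ and $\kappa_0=\kappa(\vt_0)$ belong to $C^{1/2}(\overline\Omega)$. If $\vv\in W^{1,2}_0$ solves $-\Div(\bA_0\nabla\vv)=\mathbf f+\Div\Pi$, then
\begin{equation}\label{s1}
\|\nabla\vv\|_6\le c(\|\mathbf f\|_2+\|\Pi\|_6),\qquad\|\nabla\vv\|_{\mathcal C}\le c(\|\mathbf f\|_6+\|\Pi\|_{\mathcal C}).
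\end{equation}
The first estimate is the standard $L^q$ bound. It also holds for the conormal problem for $\Div(\kappa_0\nabla\,\cdot)$, and it shows that $\vu_0\in W^{1,6}$. For the second, write $\mathbf f$ as the divergence of a field in $W^{1,6}\subset C^{1/2}$. Then use the piecewise Schauder estimate of Li and Nirenberg \cite[Theorem 1.1]{LN} in the interior, and the classical one near $\partial\Omega$.

Let $\vv$ and $\theta$ now denote the velocity and temperature in Lagrangian coordinates. Put $\bF=\bI+\int_0^t\nabla\vv$, $J=\det\bF$ and $\mathbb G=\nabla\vv\,\bF^{-1}$. The system becomes
\begin{equation}\label{s2}
\vr_0\partial_t\vv-\Div(\bA_0\nabla\vv)=\Div\Pi,\qquad m\,\partial_t\theta-\Div(\kappa_0\nabla\theta)=q+\Div\mathbf q,
\end{equation}
with the Dirichlet and the conormal boundary condition, respectively. Here
\begin{gather*}
\Pi=J(\bA(\theta)\mathbb G-p\bI)\bF^{-t}-\bA_0\nabla\vv,\qquad\mathbf q=(J\kappa(\theta)\bF^{-1}\bF^{-t}-\kappa_0\bI)\nabla\theta,\\
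m=J\theta\gamma,\qquad q=J(\bA(\theta)\mathbb G:\mathbb G-\theta\,\partial_\vt p\operatorname{tr}\mathbb G),
\end{gather*}
and $p$, $\partial_\vt p$, $\gamma$ are evaluated at $(\vr_0/J,\theta)$.

Let $\mathcal K$ be the set of pairs $(\vv,\theta)$ on $(0,T_0)\times\Omega$ with initial values $(\vu_0,\vt_0)$, with $\vv|_{\partial\Omega}=0$, and with
\[
\|\nabla\vv\|_{L^\infty L^6\cap L^2\mathcal C}+\|\nabla\partial_t\vv\|_{L^2L^2}+\|\nabla\theta\|_{L^\infty L^6}+\|\partial_t\theta\|_{L^\infty L^2\cap L^2W^{1,2}}\le R.
\]
Below, $C_0$ depends only on the data, provided $T_0$ is small in terms of $R$. The symbol $o(1)$ denotes quantities that tend to zero with $T_0$, uniformly on $\mathcal K$, for fixed $R$.

\step1 \emph{The coefficients.} On $\mathcal K$, integration in time and interpolation show that
\[
\|\bF-\bI\|_{L^\infty\mathcal C}+\|\theta-\vt_0\|_{L^\infty C^\alpha}+\|\bA(\theta)-\bA_0\|_{L^\infty C^\alpha}+\|\nabla\vv-\nabla\vu_0\|_{L^\infty L^4}=o(1).
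\]
Consequently,
\[
\|\Pi\|_{L^\infty L^6\cap L^2\mathcal C}+\|q\|_{L^\infty L^2}+\|\mathbf q\|_{L^\infty L^6}\le C_0,\qquad C_0^{-1}\le m\le C_0.
\]
The function $\lambda=1+|\nabla\vv|+|\partial_t\theta|$ is bounded by $c(R)$ in $L^\infty L^2\cap L^4L^3$. We have $|\partial_tm|\le C_0\lambda$ and
\begin{gather*}
|\partial_t\Pi|+|\partial_t\mathbf q|\le o(1)(|\nabla\partial_t\vv|+|\nabla\partial_t\theta|)+C_0\lambda(1+|\nabla\vv|+|\nabla\theta|),\\
|\partial_tq|\le C_0(1+|\nabla\vv|)|\nabla\partial_t\vv|+C_0\lambda(1+|\nabla\vv|^2).
\end{gather*}
Hence $\|\partial_t\Pi\|_{L^2L^2}+\|\partial_t\mathbf q\|_{L^2L^2}+\|\partial_tq\|_{L^{4/3}L^{3/2}}=o(1)$.

\step2 \emph{The linear problem.} With these coefficients, consider
\begin{align*}
\partial_t(\vr_0\mathbf a)-\Div(\bA_0\nabla\mathbf a)&=\Div\partial_t\Pi,&(\vr_0\mathbf a)(0)&=\sqrt{\vr_0}\,\mathbf g,\\
\partial_t(mb)-\Div(\kappa_0\nabla b)&=\partial_tq+\Div\partial_t\mathbf q,&(mb)(0)&=\Div(\kappa_0\nabla\vt_0)+q(0)\in L^2(\Omega).
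\end{align*}
We solve these problems by Galerkin's method, first with $\vr_0+\delta$ as the coefficient of $\mathbf a$, and then let $\delta\to0$. In the energy estimates we use $L^\infty L^2\cap L^2W^{1,2}\subset L^4L^3$ and
\[
\int_\Omega|\partial_tm|b^2\le c(R)\|b\|_4^2\le\tfrac12\min\kappa_0\,\|\nabla b\|_2^2+c(R)\|b\|_2^2.
\]
They give
\[
\|\sqrt{\vr_0}\,\mathbf a\|_{L^\infty L^2}+\|\nabla\mathbf a\|_{L^2L^2}+\|b\|_{L^\infty L^2\cap L^2W^{1,2}}\le C_0.
\]
By the compatibility condition, $\hat\vv=\vu_0+\int_0^t\mathbf a$ and $\hat\theta=\vt_0+\int_0^tb$ solve \eqref{s2} with the given $\Pi,m,q,\mathbf q$. This solution is unique, as one sees by testing the equations for a difference by its time derivative. Estimates \eqref{s1} bound the remaining norms of $(\hat\vv,\hat\theta)$ by $C_0$.

\step3 \emph{The fixed point.} Choose $R$ large and then $T_0$ small. The map $(\vv,\theta)\mapsto(\hat\vv,\hat\theta)$ then sends $\mathcal K$ into itself. The set $\mathcal K$ is convex and weakly compact in $W^{1,2}(0,T_0;W^{1,2})$. It is not empty, since it contains the pair formed by $\vt_0$ and the velocity constructed in Step 2 for $\Pi=-p(\vr_0,\vt_0)\bI$.

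Along a weakly convergent sequence in $\mathcal K$, the functions $\theta$, $\bF$ and $m$ converge uniformly, and $\nabla\vv$ converges in $L^2L^2$ by the Aubin--Lions lemma. So $\Pi$, $q$ and $\mathbf q$ converge weakly, and the map is weakly continuous by uniqueness. The Schauder--Tikhonov theorem provides a fixed point.

For small $T_0$, the maps $\Phi=\id+\int_0^t\vv$ are $\frac14$-shifts. The fields
\[
\tvr=(\vr_0/J)\circ\Phi^{-1},\qquad\tvt=\theta\circ\Phi^{-1},\qquad\tvu=\vv\circ\Phi^{-1}
\]
satisfy \eqref{m7}, \eqref{m12} and \eqref{m13}. Moreover $\tvr$ is bounded, $\tvt$ is bounded away from zero, and $\tvt,\tvu\in L^\infty W^{1,6}\cap W^{1,2}(0,T_0;L^6)$. They form a strong solution, and Theorem \ref{T2} is proved.

\section{Concluding remarks}\label{c}

The monotonicity of the pressure in the density, on which the argument of \cite{FN} rests, plays no role above. Bounded densities are compared through Lemma \ref{L4}, and only the growth of $p$ at infinity is used. The radiation term, on the other hand, is used to control the temperature in the vacuum.

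The condition $\nabla\tvu,\nabla\tvt\in L^4L^6$ is of Prodi--Serrin type. It is invariant under the parabolic scaling $(t,x)\mapsto(\lambda^2t,\lambda x)$, which preserves the principal part of the momentum and heat equations, viscous heating included. The condition on the time derivatives in \eqref{m11} is not invariant, the invariant space being $L^2L^3$. The exponent $5$ is dictated by the integrability $\vr\vu\in L^\infty L^{5/4}$ of the weak solution. We have not been able to lower this condition to $L^2L^3$ or to remove it.

Finally, Theorem \ref{T1} allows any bounded density, whereas Theorem \ref{T2} constructs strong solutions only for piecewise H\"older ones. We do not know whether strong solutions with the no-slip condition exist for every bounded initial density.

\end{document}
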